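\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\rn{\mathbb R^n}
\def\N{\mathbb N}
\def\M{\mathcal M}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\B{\mathcal B}

\begin{document}

\title[Optimal fractional Orlicz--Sobolev embeddings]{An elementary proof of the optimal\\ fractional Orlicz--Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Alberico, Cianchi, Pick and Slav\'ikov\'a that identifies the smallest Orlicz space, and the smallest rearrangement-invariant space, containing a fractional Orlicz--Sobolev space on $\rn$. All non-integer orders $s\in(0,n)$ and all admissible Young functions are covered, and optimality is included. Besides basic properties of the decreasing rearrangement, only the inequalities of Jensen, H\"older and Hardy are used. The underlying one-dimensional inequalities are proved as well.
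\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the optimal embedding theorem for fractional Orlicz--Sobolev spaces. For $\sigma\in(0,1)$ and a Young function $A$, these spaces are built on the functional
\begin{equation}\label{G}
\G_\sigma(v)=\int_{\rn}\int_{\rn}A\left(\frac{|v(x)-v(y)|}{|x-y|^\sigma}\right)\frac{dx\,dy}{|x-y|^n}
\end{equation}
and on its Luxemburg seminorm $|v|_{\sigma,A}$; see \cite{FS}. If $A(t)=t^q$ with $1\le q<n/\sigma$, this is the Gagliardo seminorm, which controls the norm of a decaying function in $L^{nq/(n-\sigma q)}$, and even in the Lorentz space $L^{nq/(n-\sigma q),q}$.

Alberico, Cianchi, Pick and Slav\'ikov\'a \cite[Theorems 6.1, 6.2, 7.1, 7.2]{ACPS} found the sharp form of these facts for general $A$. Let $s=m+\sigma<n$, where $m\ge 0$ is an integer. Under a subcritical growth condition on $A$, they showed that
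\begin{equation}\label{intro}
\|u\|_{L^{A_{n/s}}(\rn)}\le C|\nabla^m u|_{\sigma,A}
\qquad\text{and}\qquad
\|u\|_{L(\widehat A,\frac ns)(\rn)}\le C|\nabla^m u|_{\sigma,A}
\end{equation}
for explicit Young functions $A_{n/s}$ and $\widehat A$. They also showed that the first target is optimal among Orlicz spaces, and the second among rearrangement-invariant spaces. Later papers such as \cite{ACPS2,LH} take this theorem as an input, and we know of no other proof in the same generality.

For $s<1$, the argument of \cite{ACPS} combines a fractional P\'olya--Szeg\H o principle, obtained by polarization, with a fractional Hardy inequality, obtained by extension to a half-space as in \cite{MS}. For $s>1$ it also calls on a reduction principle for integer-order embeddings and on an iteration theorem for optimal targets. Optimality requires a reduction to monotone functions and an analysis of the higher derivatives of radial functions. Finally, the targets are identified by quoting one-dimensional theorems of Cianchi \cite{C96,C97,C04}.

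None of these results is used here. As in \cite{ACPS}, the problem is tied to the operator
\begin{equation}\label{T}
T_sf(r)=\int_r^\infty f(\varrho)\,\varrho^{\frac sn-1}\,d\varrho ,
\end{equation}
but the link is now pointwise. The proof has three parts.

First, averaging the triangle inequality over a ball gives $u^*\le T_sf$ for some $f$ with $\|f\|_{L^A}\le C|\nabla^mu|_{\sigma,A}$. Second, a superposition of dilates of one bump function gives the converse: every such $T_sf$ lies below some $u^*$ with $|\nabla^mu|_{\sigma,A}\le C\|f\|_{L^A}$. In both parts $A$ enters only through Jensen's inequality. Third, when $T_sf$ is written in terms of the distribution function of $f$, the first inequality in \eqref{intro} becomes H\"older's inequality and the second becomes Hardy's inequality in $L^{n/s}$. As a by-product, $L(\widehat A,\frac ns)(\rn)$ turns out to consist exactly of the functions whose rearrangement lies below that of some function in the fractional space.

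Several of the ideas have a history. Averaging over a ball is the device in Brezis' proof of the fractional Sobolev inequality; see \cite[Proposition 15.5]{Po} and \cite{Fo}. Related level set arguments appear in \cite{SV,AJ}. The maximal function in Step~2 of Lemma~\ref{upper} was used for powers in \cite{NDN}. Estimating the oscillation of $u^*$, and iterating the estimate, is an established method \cite{Ko,BMR,MM}. The work closest to our first part is \cite{MO}, where this method is applied to fractional Haj\l asz spaces. Sums of dilated bumps are standard extremal functions in Besov spaces \cite{Tr}, and our estimate for them is a Schur test. Distribution functions are used to turn Orlicz inequalities into weighted Hardy inequalities in, for instance, \cite{C04,KRS}, and Theorem~\ref{1d}(i) is in the spirit of the Hedberg type inequality of \cite{CS}. What this note adds is the combination of these ideas into a complete proof, and the direct treatment of $\widehat A$ in Lemma~\ref{key} and Theorem~\ref{1d}(iv).

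Section~\ref{spaces} fixes the notation. Section~\ref{onedim} contains the one-dimensional results, and the embedding theorem is stated and proved in Section~\ref{emb}. Section~\ref{hardy}, which that proof does not need, recovers the fractional Hardy inequalities of \cite{ACPS}. The applications to domains and to compactness given in \cite{ACPS} are not revisited.

\section{Orlicz, rearrangement-invariant and fractional spaces}\label{spaces}

A Young function is a function $A(t)=\int_0^ta(\tau)\,d\tau$, where $a:(0,\infty)\to[0,\infty]$ is non-decreasing, left-continuous, and not identically $0$ or $\infty$. We set $A(\infty)=\infty$. One has
\begin{equation}\label{young}
A(t)\le t\,a(t)\le A(2t),\qquad kA(t)\le A(kt)\quad\text{for }k\ge1 .
\end{equation}
Since $A(0)=0$, Jensen's inequality $A(\int g\,d\nu)\le\int A(g)\,d\nu$ holds for $g\geq 0$ and every measure $\nu$ of total mass \emph{at most} $1$. By Fubini's theorem,
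\begin{equation}\label{cake}
\int A(|v|)=\int_0^\infty a(t)\,|\{|v|>t\}|\,dt .
\end{equation}
The Orlicz space $L^A$ is normed by $\|v\|_{L^A}=\inf\{\lambda>0:\int A(|v|/\lambda)\le1\}$. By \eqref{young}, a bound $\int A(|v|)\le k$ with $k\ge1$ implies $\|v\|_{L^A}\le k$. This will be used without comment.

For a scalar or vector-valued measurable function $v$ on $\rn$ and $r>0$, set
\begin{equation}\label{star}
v^*(r)=\inf\{t\ge0:|\{|v|>t\}|\le r\},\qquad
v^{**}(r)=\int_0^1v^*(\theta r)\,d\theta=\frac1r\sup_{|E|=r}\int_E|v|\,dx .
\end{equation}
The functions $v^*$ and $|v|$ are equidistributed, $v^*\le v^{**}$, and $|\{|v|>v^*(r)\}|\le r$. For these facts, and for the notion of a rearrangement-invariant space $Y(\rn)$, see \cite[Chapter 2]{BS}. All we use about such a space is that $v^*\le u^*$ implies $\|v\|_Y\le\|u\|_Y$. The Orlicz--Lorentz space $L(A,p)(\rn)$ is defined by the finiteness of
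\[
\|v\|_{L(A,p)(\rn)}=\|r^{-1/p}v^*(r)\|_{L^A(0,\infty)} .
\]

Let $\M_d$ be the class of measurable, a.e.\ finite functions $v$ on $\rn$ with $|\{|v|>t\}|<\infty$ for all $t>0$. If $v\in\M_d$, then $v^*$ is finite and tends to $0$ at infinity. For a non-integer $s>0$ we always write $s=m+\sigma$, with $m\in\N\cup\{0\}$ and $\sigma\in(0,1)$. With $\G_\sigma$ as in \eqref{G}, put $|v|_{\sigma,A}=\inf\{\lambda>0:\G_\sigma(v/\lambda)\le1\}$ and
\[
V^{s,A}_d(\rn)=\{u:\ u,\nabla u,\dots,\nabla^mu\in\M_d,\ \ |\nabla^mu|_{\sigma,A}<\infty\}.
\]
Here $u\in W^{m,1}_{\rm loc}(\rn)$ is understood if $m\ge1$, and $\nabla^ku$ is the tensor of weak derivatives of order $k$.

The measure of the unit ball is $\omega_n$. Unless otherwise stated, $C$ denotes constants that depend only on $n$ and $s$.

\section{One-dimensional inequalities}\label{onedim}

Let $s\in(0,n)$ and set $p=\frac ns$, so that $p'=\frac n{n-s}$ and $p'-1=\frac s{n-s}$. The growth condition of \cite{ACPS} is
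\begin{equation}\label{cond}
\int_0\Big(\frac t{A(t)}\Big)^{p'-1}dt<\infty,\qquad
\int^\infty\Big(\frac t{A(t)}\Big)^{p'-1}dt=\infty .
\end{equation}
It forces $A$, and hence $a$, to be positive and finite on $(0,\infty)$. Define
\[
H(t)=\bigg(\int_0^t\Big(\frac\tau{A(\tau)}\Big)^{p'-1}d\tau\bigg)^{1/p'},\qquad
j=a^{1-p'},\qquad J(t)=\int_0^tj(\tau)\,d\tau .
\]
The function $j$ is non-increasing. From this and \eqref{young},
\begin{equation}\label{HJ}
a\,j^p=j,\qquad t\,j(t)\le J(t),\qquad \tfrac12H(2t)\le J(t)^{1/p'}\le H(t).
\end{equation}
In particular, $H$ and $J$ are increasing bijections of $(0,\infty)$. The Young functions $A_{n/s}$ and $\widehat A(t)=\int_0^t\widehat a(\tau)\,d\tau$ of \cite[Section 4]{ACPS} are given by
\begin{equation}\label{targets}
A_{n/s}=A\circ H^{-1},\qquad \widehat a^{\,-1}=b\circ a^{-1},\qquad\text{where}\quad
b(t)=\bigg(\int_t^\infty\Big(\frac{j(\tau)}{J(\tau)}\Big)^pd\tau\bigg)^{1-p'}
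\end{equation}
and inverses are taken left-continuous.

Let $\D$ be the set of non-increasing functions from $(0,\infty)$ to $[0,\infty)$. The next theorem replaces the results of Cianchi quoted as Theorems A and B in \cite{ACPS}. Parts (i) and (ii) will give the two embeddings, and parts (iii) and (iv) their optimality.

\begin{theorem}{\rm\bf[The range of $T_s$]}\label{1d}
Let $A$ be a Young function satisfying \eqref{cond}.
\begin{enumerate}
\item[(i)] If $f\in\D$ and $\int_0^\infty A(f)\,dr\le1$, then $T_sf(r)\le p\,H(f(r))$ for all $r>0$.
\item[(ii)] If $f\in\D$, then
\[
\int_0^\infty\widehat A\Big(\frac{T_sf(r)}{p\,r^{1/p}}\Big)dr\le\frac{e^{p-1}(p')^p}{p-1}\int_0^\infty A(f)\,dr .
\]
\item[(iii)] For each $t>0$ there is $f\in\D$ with $H(t)\chi_{(0,1/A(t))}\le T_sf$ and $\int_0^\infty A(f)\,dr\le C$.
\item[(iv)] For each $g\in\D$ with $\int_0^\infty\widehat A(r^{-1/p}g(r))\,dr\le1$ there is $f\in\D$ with $g\le T_sf$ and $\int_0^\infty A(f)\,dr\le C$.
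\end{enumerate}
\end{theorem}

We shall use Hardy's inequalities \cite[Theorems 327 and 328]{HLP}: for $\eta\ge0$ and $1<p<\infty$,
\begin{equation}\label{H}
\Big\|\frac1z\int_0^z\eta(y)\,dy\Big\|_{L^p(0,\infty)}\le p'\|\eta\|_{L^p(0,\infty)},\qquad
\Big\|\int_z^\infty\eta(y)\,\frac{dy}y\Big\|_{L^p(0,\infty)}\le p\|\eta\|_{L^p(0,\infty)} .
\end{equation}
Everything we need to know about $\widehat A$ is contained in the following lemma.

\begin{lemma}\label{key}
Assume \eqref{cond} and let $c=\min\{1,(p-1)^{p'-1}\}$. For every non-decreasing function $\Theta:(0,\infty)\to[0,\infty]$,
\[
\frac{c^{p-1}}{p-1}\int_0^\infty\Big(\frac{\Theta(z)}z\Big)^pdz
\le\int_0^\infty\widehat a(t)\Big(\frac{\Theta(J(t))}t\Big)^pdt
\le\frac{e^{p-1}}{p-1}\int_0^\infty\Big(\frac{\Theta(z)}z\Big)^pdz .
\]
\end{lemma}

\begin{proof}
By definition, $b(t)^{1-p}=\int_t^\infty(j/J)^p\,d\tau$. We claim that
\begin{equation}\label{Jb}
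c\,J(t)\le J(b(t))\le e\,J(t)\qquad\text{for }t>0.
\end{equation}
Since $j(\tau)/J(\tau)\le1/\tau$, we have $b(t)\ge ct$, and the lower bound follows from the concavity of $J$. The upper bound is trivial if $b(t)\le t$. Otherwise, H\"older's inequality gives
\[
\log\frac{J(b(t))}{J(t)}=\int_t^{b(t)}\frac jJ\,d\tau\le b(t)^{\frac{1-p}p}\,b(t)^{\frac1{p'}}=1 .
\]
The function $b$ is strictly increasing and locally Lipschitz, and by \eqref{Jb} it maps $(0,\infty)$ onto itself. Thus \eqref{targets} says that $\widehat a\circ b=a$. Differentiating $b^{1-p}$ gives $(p-1)b^{-p}b'=(j/J)^p$ a.e. Since $aj^p=j$, the substitution $t=b(\tau)$ yields
\[
\int_0^\infty\widehat a(t)\Big(\frac{\Theta(J(t))}t\Big)^pdt
=\frac1{p-1}\int_0^\infty\Big(\frac{\Theta(J(b(\tau)))}{J(\tau)}\Big)^pj(\tau)\,d\tau .
\]
Now apply \eqref{Jb}, and substitute $z=cJ(\tau)$ for the lower bound and $z=eJ(\tau)$ for the upper bound.
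\end{proof}

\begin{proof}[Proof of Theorem \ref{1d}]
We describe $f\in\D$ by its \emph{profile} $\phi(t)=|\{f>t\}|^{1/p}$, and set $\Phi(t)=\int_0^t\phi(\tau)\,d\tau$. Every $\phi\in\D$ with $\int_0^\infty a\phi^p\,dt<\infty$ agrees a.e.\ with the profile of some $f\in\D$, namely $f(r)=|\{\phi^p>r\}|$. Fubini's theorem gives $T_sf(r)=p\int_0^\infty(\phi(\tau)-r^{1/p})_+\,d\tau$. Hence
\begin{align}
T_sf(r)&\le p\,\Phi(t)&&\text{if }\phi(t)\le r^{1/p},\label{up}\\
T_sf(r)&\ge\Phi(t)-t\,r^{1/p}&&\text{for all }r,t>0.\label{down}
\end{align}
Define $\eta$ by $\phi(t)=j(t)\,\eta(J(t))$. By \eqref{cake} and the identity $aj^p=j$,
\begin{equation}\label{eta}
\int_0^\infty A(f)\,dr=\int_0^\infty a\,\phi^p\,dt=\int_0^\infty\eta^p\,dz,\qquad
\Phi(t)=\int_0^{J(t)}\eta\,dz .
\end{equation}

(i) By \eqref{eta}, H\"older's inequality and \eqref{HJ}, $\Phi\le J^{1/p'}\le H$. Since $|\{f>f(r)\}|\le r$, we may take $t=f(r)$ in \eqref{up}.

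(ii) We may assume that the right-hand side is finite. If $r^{1/p}\ge\Phi(t)/t$, then $r^{1/p}\ge\phi(t)$, and \eqref{up} gives $T_sf(r)\le p\,t\,r^{1/p}$. So the set of $r$ where $T_sf(r)/(p\,r^{1/p})>t$ has measure at most $(\Phi(t)/t)^p$. By \eqref{cake}, the left-hand side in (ii) is at most $\int_0^\infty\widehat a(t)(\Phi(t)/t)^p\,dt$. Apply Lemma~\ref{key} with $\Theta(z)=\int_0^z\eta\,dy$, then the first inequality in \eqref{H}, and then \eqref{eta}.

(iii) We prove the statement with $2t$ in place of $t$. Let $f$ have the profile $\phi=3J(t)^{-1/p}j\,\chi_{(0,t)}$. Then $\int_0^\infty A(f)\,dr=3^p$ and $\Phi(t)=3J(t)^{1/p'}$. If $r<1/A(2t)$, then $r<1/(ta(t))$, so that $t\,r^{1/p}\le(tj(t))^{1/p'}\le J(t)^{1/p'}$. By \eqref{down} and \eqref{HJ}, $T_sf(r)\ge2J(t)^{1/p'}\ge H(2t)$.

(iv) Let $\psi(t)=|\{r:g(r)>t\,r^{1/p}\}|^{1/p}$. The function
\[
t\,\psi(t)=|\{\varrho:g(\varrho/t^p)>\varrho^{1/p}\}|^{1/p}
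\]
is non-decreasing, so $t\psi(t)=\Theta(J(t))$ with $\Theta$ non-decreasing. By \eqref{cake}, $\int_0^\infty\widehat a\,\psi^p\,dt\le1$, and Lemma~\ref{key} gives $\int_0^\infty(\Theta(z)/z)^p\,dz\le C$. Put
\[
\eta(z)=2\int_z^\infty\frac{\Theta(y)}{y^2}\,dy\ \ge\ \frac{2\Theta(z)}z .
\]
By \eqref{H}, $\int_0^\infty\eta^p\,dz\le C$. As $j$ and $\eta$ are non-increasing, $\phi=j\cdot(\eta\circ J)$ is a.e.\ the profile of some $f\in\D$. By \eqref{eta}, $\int_0^\infty A(f)\,dr\le C$ and $\Phi(t)\ge J(t)\eta(J(t))\ge2t\psi(t)$. Now fix $r$ with $g(r)>0$. If $t\,r^{1/p}<g(r)$, then $\psi(t)\ge r^{1/p}$, and \eqref{down} gives $T_sf(r)\ge t\,r^{1/p}$. Taking the supremum over such $t$ gives $T_sf(r)\ge g(r)$.
\end{proof}

\section{Sobolev embeddings of arbitrary order}\label{emb}

The following statement comprises Theorems 6.1, 6.2, 7.1 and 7.2 of \cite{ACPS}.

\begin{theorem}{\rm\bf[Optimal target spaces]}\label{main}
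Let $n\in\N$ and $s=m+\sigma\in(0,n)\setminus\N$. Let $A$ be a Young function satisfying \eqref{cond}, and let $A_{n/s}$ and $\widehat A$ be given by \eqref{targets}. There is a constant $C=C(n,s)$ such that
\begin{equation}\label{ineq}
\|u\|_{L^{A_{n/s}}(\rn)}\le C|\nabla^mu|_{\sigma,A}
\qquad\text{and}\qquad
\|u\|_{L(\widehat A,\frac ns)(\rn)}\le C|\nabla^mu|_{\sigma,A}
\end{equation}
for all $u\in V^{s,A}_d(\rn)$. Both targets are optimal. Precisely, suppose that $Y(\rn)$ is a rearrangement-invariant space and that, for some constant $C_Y$,
\begin{equation}\label{Y}
\|u\|_{Y(\rn)}\le C_Y|\nabla^mu|_{\sigma,A}\qquad\text{for all }u\in V^{s,A}_d(\rn).
\end{equation}
Then $L(\widehat A,\frac ns)(\rn)$ is continuously embedded in $Y(\rn)$. If $Y(\rn)$ is an Orlicz space, then $L^{A_{n/s}}(\rn)$ is continuously embedded in $Y(\rn)$ as well.
\end{theorem}

The space $L(\widehat A,\frac ns)(\rn)$ is itself a rearrangement-invariant space \cite[Propositions 2.1 and 2.2]{C04}, but the proof does not use this fact.

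\begin{example}
If $A(t)=t^q$ with $1\le q<\frac ns$, then $H(t)$ is a multiple of $t^{1-sq/n}$ and $b$ is linear. The two targets are then $L^{nq/(n-sq)}(\rn)$ and $L^{nq/(n-sq),q}(\rn)$.
\end{example}

Two lemmas connect Theorem \ref{main} with Theorem \ref{1d}. In both, $s\in(0,n)\setminus\N$ and $A$ is an arbitrary Young function.

\begin{lemma}\label{upper}
If $u\in V^{s,A}_d(\rn)$ and $\G_\sigma(\nabla^mu)\le1$, then there is $f\in\D$ such that $u^*\le C\,T_sf$ and $\int_0^\infty A(f)\,dr\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1: averaging.} Let $\B_r$ be the ball centered at $0$ with \emph{measure} $2r$. For $v\in\M_d$, set
\[
D_rv(x)=\frac1{|\B_r|}\int_{\B_r}|v(x+h)-v(x)|\,dh .
\]
For each $x$, we have $|v(x+h)|\le v^*(r)$ for all $h$ in at least half of $\B_r$. Averaging the triangle inequality over these $h$ gives $|v(x)|\le v^*(r)+2D_rv(x)$. Therefore
\[
v^*(r/2)-v^*(r)\le2(D_rv)^*(r/2).
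\]
Since $v^*$ vanishes at infinity, it follows that
\begin{equation}\label{osc}
v^*(r)\log2\le\int_{r/2}^rv^*(\varrho)\frac{d\varrho}\varrho
=\int_r^\infty\big(v^*(\varrho/2)-v^*(\varrho)\big)\frac{d\varrho}\varrho
\le2\int_r^\infty(D_\varrho v)^*(\varrho/2)\frac{d\varrho}\varrho .
\end{equation}

\emph{Step 2: the fractional derivative.} Let $v=\nabla^mu$ and
\[
g(x)=\sup_{r>0}\frac1{|\B_r|}\int_{\B_r}\frac{|v(x+h)-v(x)|}{|h|^\sigma}\,dh .
\]
The supremum can be restricted to rational $r$, so $g$ is measurable. Since $|\B_r|\ge\omega_n|h|^n$ for $h\in\B_r$, Jensen's inequality and the left-continuity of $A$ give
\[
A(g(x))\le\frac1{\omega_n}\int_{\rn}A\left(\frac{|v(x+h)-v(x)|}{|h|^\sigma}\right)\frac{dh}{|h|^n}.
\]
Thus $\int_{\rn}A(g)\,dx\le1/\omega_n$. Moreover, $D_rv\le Cr^{\sigma/n}g$. By \eqref{osc}, the function $f_0(\varrho)=g^*(\varrho/2)$ satisfies the case $k=0$ of
\begin{equation}\label{ind}
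(\nabla^{m-k}u)^*\le C\,T_{\sigma+k}f_k,\qquad f_k\in\D,\qquad\int_0^\infty A(f_k)\,dr\le C .
\end{equation}

\emph{Step 3: the integer derivatives.} Assume \eqref{ind} for some $k<m$. Put $v=\nabla^{m-k-1}u$, $\alpha=\sigma+k$ and
\[
f_{k+1}(\varrho)=\int_0^1f_k(\theta\varrho)\,\theta^{\alpha/n}\,d\theta .
\]
This function is non-increasing, and $\int_0^\infty A(f_{k+1})\,dr\le\frac n\alpha\int_0^\infty A(f_k)\,dr$ by Jensen's inequality. For each $h$ we have $|v(x+h)-v(x)|\le|h|\int_0^1|\nabla v(x+\theta h)|\,d\theta$ for a.e.\ $x$. Hence, by \eqref{star}, $\int_ED_rv\,dx\le Cr^{1+1/n}(\nabla v)^{**}(r)$ whenever $|E|\le r$. Consequently,
\[
(D_rv)^*(r/2)\le Cr^{1/n}(\nabla v)^{**}(r)\le Cr^{1/n}\int_0^1T_\alpha f_k(\theta r)\,d\theta=Cr^{1/n}\,T_\alpha f_{k+1}(r).
\]
By \eqref{osc} and Fubini's theorem, $v^*\le C\,T_1T_\alpha f_{k+1}\le nC\,T_{\alpha+1}f_{k+1}$. This is \eqref{ind} for $k+1$.

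So \eqref{ind} holds for $k=m$, and we take $f=f_m/C$ with $C$ large enough.
\end{proof}

\begin{lemma}\label{lower}
If $f\in\D$, $\int_0^\infty A(f)\,dr\le1$ and $T_sf(1)<\infty$, then there is $u\in V^{s,A}_d(\rn)$ such that $u^*\ge T_sf$ and $|\nabla^mu|_{\sigma,A}\le C$.
\end{lemma}

\begin{proof}
Fix a smooth function $\zeta\ge0$ on $\rn$ with $\zeta(x)=1$ if $\omega_n|x|^n\le1$ and $\zeta(x)=0$ if $\omega_n|x|^n\ge2$. Define
\[
u(x)=\int_0^\infty f(\varrho)\,\varrho^{s/n}\,\zeta(\varrho^{-1/n}x)\,\frac{d\varrho}\varrho .
\]
Then $u(x)\ge T_sf(\omega_n|x|^n)$, so $u^*\ge T_sf$.

Let $0\le k\le m$. If the integrand is differentiated $k$ times in $x$, the integral of its modulus is at most $C\,T_{s-k}f(\omega_n|x|^n/2)$. This majorant is locally integrable and tends to $0$ at infinity, because
\[
\int_0^1T_{s-k}f\,dr\le\int_0^1f\,dr+T_sf(1)<\infty .
\]
By Fubini's theorem, the weak derivative $\nabla^ku$ exists, is obtained by differentiating under the integral sign, and belongs to $\M_d$. In particular, for a.e.\ $(x,y)$,
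\begin{equation}\label{kernel}
\frac{|\nabla^mu(x)-\nabla^mu(y)|}{|x-y|^\sigma}\le\int_0^\infty f(\varrho)\,K_\varrho(x,y)\,\frac{d\varrho}\varrho ,
\end{equation}
where $K_\varrho(x,y)=K(\varrho^{-1/n}x,\varrho^{-1/n}y)$ and
\[
K(x,y)=\frac{|\nabla^m\zeta(x)-\nabla^m\zeta(y)|}{|x-y|^\sigma}\le C\min\{|x-y|^{1-\sigma},|x-y|^{-\sigma}\}.
\]
Now $\int_0^\infty\min\{t^{1-\sigma},t^{-\sigma}\}\frac{dt}t<\infty$, and $K(x,y)=0$ unless $x$ or $y$ lies in the support of $\zeta$. By scaling, there is $M=M(n,s)$ such that
\[
\int_0^\infty K_\varrho(x,y)\,\frac{d\varrho}\varrho\le M,\qquad
\int_{\rn}\int_{\rn}K_\varrho(x,y)\,\frac{dx\,dy}{|x-y|^n}\le M\varrho .
\]
The first bound allows us to apply Jensen's inequality in \eqref{kernel}, and the second then gives
\[
\G_\sigma\Big(\frac{\nabla^mu}M\Big)
\le\int_{\rn}\int_{\rn}\int_0^\infty A(f(\varrho))\,\frac{K_\varrho(x,y)}{M\varrho}\,d\varrho\,\frac{dx\,dy}{|x-y|^n}
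\le\int_0^\infty A(f)\,d\varrho\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity, it suffices to bound the two norms in \eqref{ineq} by $C$ when $\G_\sigma(\nabla^mu)\le1$. Let $f$ be given by Lemma~\ref{upper}, so that $u^*\le C\,T_sf$. By Theorem~\ref{1d}(i), $A_{n/s}(u^*/(pC))\le A(f)$, and integration gives the first bound. The second follows from Theorem~\ref{1d}(ii).

Now assume \eqref{Y}. If $f\in\D\cap L^A(0,\infty)$, then $T_sf$ is finite by Theorem~\ref{1d}(i). Hence Lemma~\ref{lower} and homogeneity show that
\begin{equation}\label{test}
\|v\|_{Y(\rn)}\le CC_Y\|f\|_{L^A(0,\infty)}\qquad\text{whenever }f\in\D\cap L^A(0,\infty)\text{ and }v^*\le T_sf .
\end{equation}
If $\|v\|_{L(\widehat A,\frac ns)(\rn)}\le1$, then Theorem~\ref{1d}(iv) with $g=v^*$ and \eqref{test} give $\|v\|_{Y(\rn)}\le CC_Y$. This is the first optimality assertion.

Finally, let $Y=L^B$ for a Young function $B$. Given $t>0$, take $v=H(t)\chi_E$ with $|E|=1/A(t)$. By Theorem~\ref{1d}(iii) and \eqref{test}, $\|v\|_{L^B(\rn)}\le CC_Y$, that is, $B(H(t)/(CC_Y))\le A(t)$. Thus $B(\tau/(CC_Y))\le A_{n/s}(\tau)$ for all $\tau>0$, and so $\|\cdot\|_{L^B}\le CC_Y\|\cdot\|_{L^{A_{n/s}}}$.
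\end{proof}

\begin{remark}
By \eqref{ineq}, Theorem~\ref{1d}(iv) and Lemma~\ref{lower}, a function $v$ belongs to $L(\widehat A,\frac ns)(\rn)$ if and only if $v^*\le u^*$ for some $u\in V^{s,A}_d(\rn)$.
\end{remark}

\section{Fractional Hardy type inequalities}\label{hardy}

The same tools give \cite[Theorems 5.1 and 7.4]{ACPS}, including the factor $1-s$.

\begin{theorem}{\rm\bf[Orlicz--Hardy inequalities]}\label{thardy}
Let $n$, $s$ and $A$ be as in Theorem~\ref{main}. Then
\begin{equation}\label{h1}
\big\||x|^{-s}u\big\|_{L^{\widehat A}(\rn)}\le C|\nabla^mu|_{\sigma,A}\qquad\text{for all }u\in V^{s,A}_d(\rn).
\end{equation}
If $s\in(0,1)$, then
\begin{equation}\label{h2}
\int_{\rn}\widehat A\Big(\frac{|u(x)|}{|x|^s}\Big)dx\le(1-s)\,\G_s(Cu)\qquad\text{for all }u\in\M_d,
\end{equation}
and for $n\ge2$ the constant $C=C(n,s)$ stays bounded as $s\to1^-$.
\end{theorem}

\begin{remark}
The restriction $n\ge2$ in the last assertion is not stated in \cite{ACPS}, but it is needed. For $n=1$, $A(t)=\widehat A(t)=t$ and $u=\chi_{(0,1)}$, inequality \eqref{h2} reads $1/(1-s)\le4C/s$.
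\end{remark}

For \eqref{h2} we add two known devices: Maz'ya's truncation method, and the splitting of increments from \cite{BBM}, which is used for Young functions in \cite{FS2}.

\begin{proof}[Proof of Theorem \ref{thardy}]
The Hardy--Littlewood inequality gives $\int_0^r(uv)^*\,d\varrho\le\int_0^ru^*v^*\,d\varrho$ for all $r>0$. By majorization, $\int\widehat A(|uv|)\,dx\le\int\widehat A(u^*v^*)\,dr$. Take $v(x)=|x|^{-s}$, for which $v^*(r)=(\omega_n/r)^{s/n}$. Then \eqref{h1} follows from \eqref{ineq}.

For \eqref{h2}, note that the constant in Theorem~\ref{1d}(ii) stays bounded as $p\to n\ge2$. In view of \eqref{young}, it therefore suffices to find, when $\G_s(2u)<\infty$, a function $f\in\D$ such that
\begin{equation}\label{goal}
u^*\le C(n)\,T_sf,\qquad\int_0^\infty A(f)\,dr\le C(n)(1-s)\,\G_s(2u).
\end{equation}
For $k\in\mathbb Z$, define $R_k$ by $\omega_nR_k^n=2^{k+2}$, and set
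\[
\delta_k=u^*(2^k)-u^*(2^{k+1}),\qquad w_k=\min\big\{(|u|-u^*(2^{k+1}))_+,\,\delta_k\big\}.
\]
Then $|\{w_k=\delta_k\}|\ge2^k$, and $w_k$ vanishes on at least half of every ball of radius $R_k$. This proves the case $N=1$ of
\[
2^{k-1}A\Big(\frac{\delta_k}{R_k^s}\Big)
\le\frac{N^n}{\omega_nR_k^n}\int_{|h|<R_k/N}\int_{\rn}A\left(\frac{N|w_k(x+h)-w_k(x)|}{R_k^s}\right)dx\,dh .
\]
The case of general $N\in\N$ follows by splitting the increment into $N$ equal steps and using convexity.

Take $N=2^i$, for the integers $0\le i\le1/(1-s)$. There are at least $1/(1-s)$ of them, and for each one $N/R_k^s\le2/|h|^s$ on the domain of integration. For fixed $h$, the numbers $N^n/R_k^n$ with $N<R_k/|h|$ add up to at most $2/|h|^n$. Summing over $i$ therefore gives
\[
2^kA(\delta_k/R_k^s)\le\frac4{\omega_n}(1-s)\,\G_s(2w_k).
\]
Since $A$ is superadditive and $\sum_k|w_k(x)-w_k(y)|\le|u(x)-u(y)|$, we have $\sum_k\G_s(2w_k)\le\G_s(2u)$. Thus $f=\sup_k\delta_kR_k^{-s}\chi_{(0,2^{k+2})}$ satisfies the second inequality in \eqref{goal}. It also satisfies the first, because for $2^l\le r<2^{l+1}$,
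\[
u^*(r)\le\sum_{k\ge l}\delta_k\le C(n)\sum_{k\ge l}\int_{2^{k+1}}^{2^{k+2}}f(\varrho)\,\varrho^{\frac sn-1}\,d\varrho\le C(n)\,T_sf(r).\qedhere
\]
\end{proof}

\end{document}
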